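\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\cbox}{\operatornamewithlimits{\boxdot}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[An elementary approach to groups homeomorphic to LF-spaces]{An elementary approach to topological groups\\ (locally) homeomorphic to LF-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the criterion of Banakh, Mine, Repov\v s, Sakai and Yagasaki for a topological group to be (locally) homeomorphic to an LF-space. The theory of Hilbert manifolds is replaced by infinite compositions of explicit maps and by the classical homeomorphism between a Hilbert space and its sphere. The proof also shows that the hypothesis on $Z$-points can be deleted from the criterion.
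\end{abstract}

\maketitle

\section{Introduction}

Since the solution of Hilbert's fifth problem it has been natural to ask which topological groups are manifolds over a given linear space. For separable Hilbert spaces the answer is due to Dobrowolski and Toru\'nczyk \cite{DT}: a Polish group is such a manifold exactly when it is an ANR. Groups of compactly supported diffeomorphisms with the Whitney topology need not be metrizable, and their model spaces are {\em LF-spaces}, the locally convex direct limits of increasing sequences of Fr\'echet spaces; see \cite{BMSY}, \cite{BY}. Examples of LF-spaces are the direct sums $\bigoplus_{n\in\w}E_n$ of Hilbert spaces, among them $\IR^\infty=\bigoplus_{n\in\w}\IR$. By a theorem of Mankiewicz \cite{Man}, there are no other examples up to homeomorphism.

A criterion for groups modeled on LF-spaces was found in \cite{BMRSY}. We recall its terms. Groups are Hausdorff, $e$ denotes the neutral element, and Hilbert spaces may have any finite or infinite dimension. A space is {\em locally homeomorphic} to $E$ if it is covered by open sets that are homeomorphic to open subsets of $E$.

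Let $G$ be the union of a tower of subgroups $G_0\subset G_1\subset\cdots$. One says that $G$ has the {\em strong topology} with respect to this tower if $\bigcup_{n}U_0U_1\cdots U_n$ is a neighborhood of $e$ in $G$ whenever each $U_n$ is a neighborhood of $e$ in $G_n$. A closed subgroup $H$ of a group $K$ is ({\em locally}) {\em topologically complemented} if $K\to K/H$ is a (locally) trivial bundle. Finally, a point $x\in X$ is a ({\em strong}) {\em $Z$-point} if $\id_X$ can be approximated, with respect to any open cover, by maps $f:X\to X$ such that (the closure of) $f(X)$ misses $x$.

The main result of \cite{BMRSY} is its Theorem 1.6:

\begin{theorem}[Banakh--Mine--Repov\v s--Sakai--Yagasaki]\label{t:old}
Let $G$ have the strong topology with respect to a tower $(G_n)_{n\in\w}$. Suppose that for infinitely many $n$ the space $G_{n+1}/G_n$ is non-discrete and all its $Z$-points are strong $Z$-points.
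\begin{enumerate}
\item If each $G_n$ is homeomorphic to (an open subset of) a Hilbert space and is topologically complemented in $G_{n+1}$, then $G$ is homeomorphic to (an open subset of) an LF-space.
\item If each $G_n$ is (locally) homeomorphic to a Hilbert space and is locally topologically complemented in $G_{n+1}$, then $G$ is (locally) homeomorphic to an LF-space.
\end{enumerate}
\end{theorem}

The proof in \cite{BMRSY} passes through uniform direct limits \cite{BR10} to a theorem of Banakh and Repov\v s on small box-products \cite[1.5]{BR-LF}. That theorem rests on Toru\'nczyk's theory of Hilbert manifolds \cite{Tor74}, \cite{Tor81}. It treats factors with a strong $Z$-point by means of reduced products, and locally compact factors by means of manifolds modeled on $[0,1]^\w\times\IR^\infty$.

We shall prove the following stronger statement without these tools. It has no hypothesis on $Z$-points, and it names the model space.

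\begin{theorem}\label{t:main}
Let $G$ have the strong topology with respect to a tower $(G_n)_{n\in\w}$. Suppose that each $G_n$ is locally topologically complemented in $G_{n+1}$ and that infinitely many of the spaces $G_{n+1}/G_n$ are non-discrete. Let $E=\bigoplus_{n\in\w}E_n$ be a direct sum of Hilbert spaces.
\begin{enumerate}
\item If each $G_n$ is locally homeomorphic to $E_n$, then $G$ is locally homeomorphic to $E$.
\item If each $G_n$ is homeomorphic to an open subset of $E_n$ and is topologically complemented in $G_{n+1}$, then $G$ is homeomorphic to an open subset of $E$.
\item If each $G_n$ is homeomorphic to $E_n$, then $G$ is homeomorphic to $E$.
\end{enumerate}
\end{theorem}

These three items cover all four readings of Theorem~\ref{t:old}. In case (3) the proof is the chain of homeomorphisms of small box-products
$$G\approx\cbox_{n\in\w}X_n\approx\cbox_{n\in\w}(X_n\times Z_n)\approx\cbox_{n\in\w}E_n=E,$$
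where $X_n=G_n/G_{n-1}$ and each $Z_n$ is a half-line or a Euclidean space. The first homeomorphism is the group multiplication. The other two come from one device, Lemma~\ref{l:carry}, which transforms a sequence term by term and passes a ``carry'' from each term to the next.

Besides general topology, we use the Dugundji extension theorem \cite{Dug} (a map from a closed subset of a metrizable space to a Hilbert space extends over the whole space) and the following classical fact. It goes back to \cite{Klee53}; see \cite{Bes} for the general case.

\begin{theorem}[Klee, Bessaga]\label{t:sphere}
Every infinite-dimensional Hilbert space is homeomorphic to its unit sphere.
\end{theorem}

Theorem~\ref{t:main} is proved in Section~\ref{s:proof}. Combined with the results of \cite{DT} and \cite{Man} quoted above, it has the following consequence. In \cite{BMRSY} this was obtained under additional assumptions, such as balanced subgroups or locally unbounded actions.

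\begin{corollary}
Let $G$ have the strong topology with respect to a tower of Polish ANR-groups $G_n$, each locally topologically complemented in the next. If $G_n$ is not open in $G_{n+1}$ for infinitely many $n$, then $G$ is locally homeomorphic to $\IR^\infty$ or to $l_2\times\IR^\infty$.
\end{corollary}

\section{Infinite compositions on small box-products}

In this section we describe the device that produces our homeomorphisms.

All maps are continuous. Base points are denoted by $*$. The base point is $0$ in a subset of a normed space, $e$ in a group, and the coset $H$ in $K/H$. A map is {\em pointed} if it preserves base points, and $X\approx Y$ means that there is a pointed homeomorphism $X\to Y$.

The {\em small box-product} $\cbox_{n}X_n$ of pointed spaces consists of the sequences $(x_n)\in\prod_nX_n$ with $x_n=*$ for almost all $n$. The traces of products of open sets form a base of its topology. It is immediate that the factors may be permuted and regrouped, and that pointed homeomorphisms of the factors induce one of the product. For Hilbert spaces, $\cbox_nE_n$ is the locally convex direct sum $\bigoplus_nE_n$; see \cite[II.6.1]{Sch}.

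The following lemma is in the spirit of the Eilenberg swindle and of its use by Toru\'nczyk in \cite{Tor74}.

\begin{lemma}\label{l:carry}
For $n\in\w$ let $X_n,Y_n$ be pointed spaces, let $B_n\ni0$ be a subset of a normed space, and let
$$h_n:B_n\times X_n\to Y_n\times B_{n+1}$$
be a pointed open embedding. Assume that there are pointed maps $\rho_n:X_n\to[0,\infty)$ such that
\begin{equation}\label{eq:carry}
\|b'\|\le\max\{\|b\|-1,0\}+\rho_n(x)\quad\text{whenever}\quad h_n(b,x)=(y,b').
\end{equation}
Then the recursion $(y_n,b_{n+1})=h_n(b_n,x_n)$ defines a pointed open embedding
$$\Phi:B_0\times\cbox_{n\in\w}X_n\to\cbox_{n\in\w}Y_n,\qquad \big(b_0,(x_n)\big)\mapsto(y_n).$$
If all $h_n$ are surjective, then so is $\Phi$.
\end{lemma}

\begin{proof}
The first $N$ steps of the recursion give the map
$$\Phi_N:(b_0,x_0,\dots,x_{N-1})\mapsto(y_0,\dots,y_{N-1},b_N).$$
It is a composition of maps $\id\times h_n\times\id$. Hence it is an open embedding, and it is surjective if all $h_n$ are.

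Fix a point $z=(b_0,(x_n))$. Once the terms $x_n$ have become $*$, inequality \eqref{eq:carry} forces $b_n$ to reach $0$ in finitely many steps. So for all large $N$,
\begin{equation}\label{eq:tail}
x_n=*,\quad b_n=0,\quad y_n=*\qquad\text{for every } n\ge N.
\end{equation}
Thus $\Phi$ is well defined, and it is injective because the maps $\Phi_N$ are. If $y'_n=*$ for $n\ge N$, then a $\Phi_N$-preimage of $(y'_0,\dots,y'_{N-1},0)$, followed by base points, is a $\Phi$-preimage of $(y'_n)$. This proves the assertion on surjectivity. Now fix $N$ satisfying \eqref{eq:tail}.

{\em Continuity at $z$.} Let $\cbox_nO_n$ be a basic neighborhood of $\Phi(z)$. For $n\ge N$ choose a ball $W_n=\{b\in B_n:\|b\|<\e_n\}$ with $0<\e_n\le1$ and a neighborhood $V_n\subset X_n$ of $*$ such that $h_n(W_n\times V_n)\subset O_n\times B_{n+1}$. Then shrink each $V_n$ so that $\rho_n<\e_{n+1}$ on it. By \eqref{eq:carry},
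$$h_n(W_n\times V_n)\subset O_n\times W_{n+1}.$$
Hence $\Phi$ maps the neighborhood $\Phi_N^{-1}\big(\prod_{n<N}O_n\times W_N\big)\times\cbox_{n\ge N}V_n$ of $z$ into $\cbox_nO_n$.

{\em Openness at $z$.} Let $A\times\cbox_{n\ge N}V_n$ be a basic neighborhood of $z$, where $A$ is open in the domain of $\Phi_N$. Choose a neighborhood $O\times W_N\subset\Phi_N(A)$ of $(y_0,\dots,y_{N-1},0)$. For $n\ge N$ choose recursively neighborhoods $O_n\subset Y_n$ of $*$ and $W_{n+1}\subset B_{n+1}$ of $0$ such that
$$O_n\times W_{n+1}\subset h_n(W_n\times V_n).$$
Take any $(y'_n)\in O\times\cbox_{n\ge N}O_n$ and any $M\ge N$ with $y'_n=*$ for $n\ge M$. Put $b'_M=0$ and $x'_n=*$ for $n\ge M$. For $n=M-1,\dots,N$ in turn, solve $h_n(b'_n,x'_n)=(y'_n,b'_{n+1})$ with $(b'_n,x'_n)\in W_n\times V_n$. Finally, $(y'_0,\dots,y'_{N-1},b'_N)$ has a $\Phi_N$-preimage in $A$. We have found a $\Phi$-preimage of $(y'_n)$ in the given neighborhood of $z$. So the image of this neighborhood contains the neighborhood $O\times\cbox_{n\ge N}O_n$ of $\Phi(z)$.
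\end{proof}

The first application is a known fact; compare \cite{Sak}.

\begin{corollary}\label{c:half}
$\cbox_{n\in\w}[0,\infty)\approx\IR^\infty$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:carry} with $\rho_n(x)=x$ to the homeomorphisms
$$h_n:[0,\infty)\times[0,\infty)\to\IR\times[0,\infty),\qquad h_n(b,x)=(b-x,\min\{b,x\}).\qedhere$$
\end{proof}

\section{Small box-products of coset spaces}

In this section we split lines and half-lines off a product of coset spaces. The pair of shears used below is Klee's trick \cite{Klee55}. The group action is what makes it available in a non-linear space.

\begin{proposition}\label{p:absorb}
For $n\in\w$ let $H_n$ be a locally topologically complemented subgroup of a metrizable locally path-connected group $K_n$. Suppose that infinitely many of the spaces $X_n=K_n/H_n$ are non-discrete. If each $Z_n$ is the half-line $[0,\infty)$ or a Euclidean space, then
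$$\cbox_{n\in\w}X_n\approx\cbox_{n\in\w}(X_n\times Z_n).$$
\end{proposition}

\begin{proof}
Put $X=\cbox_nX_n$. Assume first that all $X_n$ are non-discrete. We show that $X\approx\IR\times X$.

Fix $n$ and a section $s:V\to K_n$ of the quotient map over a non-empty open set $V\subset X_n$. The space $X_n$ is metrizable and locally path-connected, and by homogeneity it has no isolated points. So there is an embedding $\alpha:[-1,1]\to V$. Put $\gamma(t)=s(\alpha(0))^{-1}s(\alpha(t))$ for $|t|\le1$, and extend $\gamma$ to a map $\IR\to K_n$ that is constant on $(-\infty,-1]$ and on $[1,\infty)$. Then $\gamma(0)=e$, and $t\mapsto\gamma(t)\cdot*=s(\alpha(0))^{-1}\alpha(t)$ embeds $[-1,1]$ in $X_n$. The Tietze theorem gives a map $\lambda:X_n\to\IR$ with $\lambda(\gamma(t)\cdot*)=t$ for $|t|\le1$. Define
$$h_n:\IR\times X_n\to X_n\times\IR,\qquad h_n(t,x)=\big(\gamma(t)x,\;t-\lambda(\gamma(t)x)\big).$$
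This is a pointed homeomorphism, since it is the composition of $(t,x)\mapsto(\gamma(t)x,t)$ and $(y,t)\mapsto(y,t-\lambda(y))$. The function
$$\rho_n(x)=\max_{|t|\le1}|t-\lambda(\gamma(t)x)|$$
is continuous by compactness of $[-1,1]$, and $\rho_n(*)=0$. If $\bar t$ is the point of $[-1,1]$ nearest to $t$, then $\gamma(t)=\gamma(\bar t)$ and hence
$$|t-\lambda(\gamma(t)x)|\le|t-\bar t|+\rho_n(x).$$
This is \eqref{eq:carry}, so Lemma~\ref{l:carry} gives $\IR\times X\approx X$.

In the general case, divide the non-discrete factors into infinitely many infinite families. By the above, the small box-product of each family splits off a line. Therefore $X\approx X\times\IR^\infty$. By Corollary~\ref{c:half}, the space $\IR^\infty\approx\IR^\infty\times\IR^\infty$ is a small box-product of infinitely many lines and infinitely many half-lines. Renumbering the factors, we get $\IR^\infty\approx\IR^\infty\times\cbox_nZ_n$. Consequently $X\approx X\times\cbox_nZ_n\approx\cbox_n(X_n\times Z_n)$.
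\end{proof}

\section{Trading a half-line for a Hilbert space}

In this section we construct a Hilbert space valued carry whose norm is controlled by one real parameter. A similar homeomorphism can be obtained from the lemma on reduced products in \cite[\S4]{BR-LF} and the stability theorem for Hilbert manifolds. Our construction uses instead the cutting and rescaling of $L_2$-functions familiar from Dixmier and Douady \cite{DD}.

\begin{lemma}\label{l:theta}
Let $E$ be a Hilbert space. Put $Z=E$ if $\dim E<\infty$, and $Z=[0,\infty)$ otherwise. There is a pointed homeomorphism $\theta:E\times Z\to E\times E$ such that the second coordinate of $\theta(f,z)$ has norm $\|z\|$.
\end{lemma}

\begin{proof}
If $\dim E<\infty$, take $\theta=\id$. Otherwise the spaces $L=L_2([0,\infty),E)$ and $F=L_2([0,1],E)$ have the same Hilbert dimension as $E$, so they are linearly isometric to it. Consider the cone
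$$C=\big(F\times(0,\infty)\big)\cup\{(0,0)\}$$
in the Hilbert sum $F\oplus\IR$. Its unit vectors form an open hemisphere, which is homeomorphic to $F$. By Theorem~\ref{t:sphere}, this hemisphere is homeomorphic to the unit sphere of $E$. Extending along rays, we obtain a norm-preserving homeomorphism $\sigma:C\to E$.

Cut a function $f\in L$ at time $t\ge0$ into a tail $a_tf\in L$ and a head $c_tf\in F$:
$$(a_tf)(u)=f(t+u),\qquad (c_tf)(u)=\sqrt t\,f(tu),\qquad c_0f=0.$$
For $t>0$ the pair $(a_t,c_t)$ is a linear isometry of $L$ onto $L\oplus F$, while $a_0=\id$. Hence
$$\chi:L\times[0,\infty)\to L\times C,\qquad\chi(f,t)=\big(a_tf,(c_tf,t)\big),$$
is a bijection. Its inverse rescales the head to $[0,t]$ and shifts the tail to $[t,\infty)$. Translations, dilations and truncations of $L_2$-functions depend strongly continuously on their parameters. So $\chi$ and $\chi^{-1}$ are continuous, except possibly for the contribution of the head at $t=0$. That contribution has norm $\|c_tf\|=\big(\int_0^t\|f(u)\|^2du\big)^{1/2}$, which tends to $0$ both when $(f,t)\to(f_0,0)$ and when $(c_tf,t)\to(0,0)$. Thus $\chi$ is a homeomorphism.

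The function
$$r(f,t)=\|(c_tf,t)\|=\Big(t^2+\int_0^t\|f(u)\|^2du\Big)^{1/2}$$
is continuous, and for each $f$ it increases strictly from $0$ to $\infty$. So $\nu(f,t)=(f,r(f,t))$ is a homeomorphism of $L\times[0,\infty)$. After identifying $L$ with $E$, the map $\theta=(\id\times\sigma)\circ\chi\circ\nu^{-1}$ has the required properties.
\end{proof}

\section{Groups with the strong topology}\label{s:strong}

In this section we give a direct proof of the box-product decomposition \cite[1.4]{BMRSY}. The continuity argument is that of \cite[2.10]{BMSY}.

Let $G$ have the strong topology with respect to a tower $(G_n)_{n\in\w}$, each term of which is locally topologically complemented in the next. For any $N\in\w$ and any neighborhoods $U_n\subset G_n$ of $e$, $n\ge N$,
\begin{equation}\label{eq:strong}
\bigcup_{m\ge N}U_m\cdots U_{N+1}U_N\quad\text{is a neighborhood of $e$ in $G$.}
\end{equation}
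Indeed, choose a neighborhood $U\subset G_N$ of $e$ with $U^{N+1}\subset U_N^{-1}$. Apply the definition to the sets $U\cap G_n$ for $n\le N$ and $U_n^{-1}$ for $n>N$, and take inverses. In particular, finitely many terms of the tower may be discarded. So it does not matter that \cite{BMRSY} imposes the hypotheses of Theorem~\ref{t:old}(2) only for $n\ge1$.

Put $G_{-1}=\{e\}$ and $X_n=G_n/G_{n-1}$, with quotient maps $q_n:G_n\to X_n$. Let $s_n:V_n\to G_n$ be a section of $q_n$ over an open neighborhood $V_n$ of $*$. Multiplying it on the right by $s_n(*)^{-1}$, we may assume that it is pointed. The map
\begin{equation}\label{eq:triv}
V_n\times G_{n-1}\to G_n,\qquad(x,g)\mapsto s_n(x)g,
\end{equation}
is an open embedding with image $q_n^{-1}(V_n)$; its inverse is $g\mapsto\big(q_n(g),s_n(q_n(g))^{-1}g\big)$.

\begin{lemma}\label{l:mult}
The map $\mu:\cbox_nV_n\to G$, $\mu\big((x_n)\big)=\cdots s_2(x_2)s_1(x_1)s_0(x_0)$, is a pointed open embedding. It is surjective if $V_n=X_n$ for all $n$.
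\end{lemma}

\begin{proof}
By \eqref{eq:triv} and induction, each restriction $\mu_N:\prod_{n\le N}V_n\to G_N$ of $\mu$ is an open embedding, and it is surjective if all $V_n=X_n$. This gives the injectivity of $\mu$ and the last assertion. Fix a point $x=(x_n)$ with $x_n=*$ for $n>N$, and put $g=\mu(x)$.

Given a neighborhood $W$ of $e$ in $G$, choose neighborhoods $W_n\subset G$ of $e$, $n\ge N$, with $W_N^2\subset W$ and $W_{n+1}^2\subset W_n$. Then $W_m\cdots W_N\subset W$ for all $m\ge N$. So $\mu$ maps $\mu_N^{-1}(W_Ng)\times\cbox_{n>N}s_n^{-1}(W_n)$ into $Wg$, and $\mu$ is continuous at $x$.

Now let $A\times\cbox_{n>N}O_n$ be a basic neighborhood of $x$. Since $\mu_N$ and the maps \eqref{eq:triv} are open, we can choose recursively neighborhoods $U_n\subset G_n$ of $e$ such that
$$U_N^2\,g\subset\mu_N(A)\qquad\text{and}\qquad U_n^2\subset s_n(O_n)U_{n-1}\quad\text{for }n>N.$$
Induction on $m\ge N$ gives
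$$U_m^2U_{m-1}\cdots U_N\,g\subset s_m(O_m)\cdots s_{N+1}(O_{N+1})\,\mu_N(A).$$
By \eqref{eq:strong}, the set $\mu\big(A\times\cbox_{n>N}O_n\big)$ is a neighborhood of $g$. Hence $\mu$ is open.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We keep the notation of Section~\ref{s:strong} and put $E_{-1}=\{0\}$. In all three cases the groups $G_n$ are locally path-connected and first countable. In particular, they and the coset spaces $X_n$ are metrizable.

We first choose the sections $s_n:V_n\to G_n$ together with pointed open embeddings
$$j_n:E_{n-1}\times V_n\to E_n.$$
In case (1), let $O\subset G_n$ be an open neighborhood of $e$ that embeds openly in $E_n$. Choose $V_n$ and an open neighborhood $U\subset G_{n-1}$ of $e$, homeomorphic to $E_{n-1}$, so small that $s_n(V_n)U\subset O$. (An open ball in a chart will do for $U$.) By \eqref{eq:triv}, the product $E_{n-1}\times V_n$ embeds openly in $O$, and hence in $E_n$. A translation of $E_n$ makes this embedding pointed.

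In case (2) we do the same with $O=G_n$ and $V_n=X_n$.

In case (3) the bundle $q_n$ also has a global section, for a standard reason. Cover $X_n$ by a well-ordered locally finite family of closed sets, over each of which $q_n$ is trivial. The fiber is a Hilbert space, so Dugundji's theorem extends a section over these sets one after another. Local finiteness ensures that at every stage the domain is closed and the section is continuous. We may therefore take $O=G_n$, $V_n=X_n$ and $U=G_{n-1}$, which makes $j_n$ a homeomorphism.

Let $\theta_n:E_n\times Z_n\to E_n\times E_n$ be given by Lemma~\ref{l:theta}. The pointed open embeddings
$$h_n:E_{n-1}\times(V_n\times Z_n)\to E_n\times E_n,\qquad h_n(b,x,z)=\theta_n\big(j_n(b,x),z\big),$$
satisfy \eqref{eq:carry} with $\rho_n(x,z)=\|z\|$. Lemma~\ref{l:carry}, with $B_n=E_{n-1}$ and $Y_n=E_n$, turns them into a pointed open embedding $\Phi:\cbox_n(V_n\times Z_n)\to E$. Together with Lemma~\ref{l:mult} and Proposition~\ref{p:absorb}, this gives a chain of pointed open embeddings
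$$G\xleftarrow{\ \mu\ }\cbox_{n\in\w}V_n\subset\cbox_{n\in\w}X_n\approx\cbox_{n\in\w}(X_n\times Z_n)\supset\cbox_{n\in\w}(V_n\times Z_n)\xrightarrow{\ \Phi\ }E.$$
So an open neighborhood of $e$ in $G$ is homeomorphic to an open subset of $E$, and (1) follows by homogeneity. In cases (2) and (3) the map $\mu$ is surjective and both inclusions are equalities, so all of $G$ embeds openly in $E$. In case (3) the map $\Phi$ is surjective as well. \qed

\begin{remark}
The abstract of \cite{BMRSY} states the criterion without the assumption of non-discreteness. This form follows too. If $G_n$ is open in $G_{n+1}$ for all $n\ge N$, then $G_N$ is open in $G$, by \eqref{eq:strong} with $U_n=G_N$. So $G$ is locally homeomorphic to the Hilbert space $E_N$, and $G=G_N$ if all $G_n$ are connected.
\end{remark}

\begin{remark}
Banakh and Repov\v s conjectured that $\cbox_nX_n$ is homeomorphic to (an open subset of) an LF-space whenever each product $\prod_{i\le n}X_i$ is homeomorphic to (an open subset of) a Hilbert space \cite[1.4]{BR-LF}. Proposition~\ref{p:absorb} depends on the group action, so our argument does not settle this conjecture for arbitrary pointed spaces $X_n$.
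\end{remark}

\end{document}
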